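\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,aliascnt}
\usepackage{xcolor}
\usepackage{hyperref}
\hypersetup{colorlinks=true,linkcolor=cyan,citecolor=red,urlcolor=red}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newaliascnt{conjecture}{theorem}
\newtheorem{conjecture}[conjecture]{Conjecture}
\aliascntresetthe{conjecture}
\newaliascnt{lemma}{theorem}
\newtheorem{lemma}[lemma]{Lemma}
\aliascntresetthe{lemma}
\newaliascnt{proposition}{theorem}
\newtheorem{proposition}[proposition]{Proposition}
\aliascntresetthe{proposition}
\providecommand{\conjectureautorefname}{Conjecture}
\providecommand{\lemmaautorefname}{Lemma}
\providecommand{\propositionautorefname}{Proposition}

\DeclareMathOperator{\GF}{GF}
\newcommand{\F}{\mathbb F}
\newcommand{\one}{\mathbf 1}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

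\begin{center}
{\Large\bfseries
The circuit-cocircuit intersection conjecture fails over every field
}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Oxley's circuit-cocircuit intersection conjecture asserts that an
intersection of size $k\geq4$ forces one of size $k-2$. It holds for regular
matroids, and Fu refuted it for $k=12$ with a matroid that is representable
only in characteristic two. We show that it fails over every field, and hence
for real-representable and orientable matroids. More generally, for every $g$,
every sufficiently large $k$, and every field $\F$, each nonempty subset of
$\{k-g,\ldots,k\}$ is the set of all intersection sizes of at least $k-g$ in
some $\F$-representable matroid. The only restriction is that all sizes are
even over $\GF(2)$. Over a finite field, $g$ may be proportional to $k$.
\end{abstract}

\section{Introduction}
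We work with finite matroids and use the terminology of~\cite{Oxley2011}.
A \emph{circuit-cocircuit intersection} of a matroid $M$ is a set $C\cap C^*$,
where $C$ is a circuit and $C^*$ is a cocircuit of $M$. Let $\Sigma(M)$ be the
set of sizes of these intersections. The binary matroids are precisely those
for which $\Sigma(M)$ contains no odd number~\cite[Theorem~9.1.2]{Oxley2011}.
Oxley~\cite{Oxley1984} showed that $4\in\Sigma(M)$ as soon as $\Sigma(M)$ has
a member greater than three, and he later proposed the following.

\begin{conjecture}[{\cite[Conjecture~15.9.5]{Oxley2011}}]\label{conj:oxley}
If $k\geq4$ and $k\in\Sigma(M)$, then $k-2\in\Sigma(M)$.
\end{conjecture}

The conjecture is true for graphic matroids by a theorem of
Kingan~\cite{Kingan1999}, and for regular matroids by a theorem of Kingan and
Lemos~\cite{KinganLemos2006}. Shin~\cite{Shin2021,Shin2023} gave proofs for
$k\leq7$. Fu~\cite[Theorem~1.2]{Fu2026} then disproved it by showing that the
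matroid of the extended binary Golay code has
$\Sigma(M)=\{0,2,4,6,8,12\}$.

Fu's matroid is binary and not regular, so it is representable only in
characteristic two. It therefore leaves open whether the theorem of Kingan and
Lemos extends to ternary, real-representable, or orientable matroids. It also
leaves open whether a weaker rule holds in these classes, such as a bound on
the distance from $k$ to the next smaller member of $\Sigma(M)$. Our main
result answers these questions. Apart from parity over $\GF(2)$, no field
imposes any local rule on large intersection sizes.

\begin{theorem}\label{thm:main}
For every integer $g\geq0$ there is an integer $k_0$ with the following
property. Let $\F$ be any field, let $k\geq k_0$, and let $G$ be a nonempty
subset of $\{k-g,\ldots,k\}$, consisting of even numbers if $\F=\GF(2)$.
Then some $\F$-representable matroid $M$ satisfies
\[
 \{i\in\Sigma(M):i\geq k-g\}=G.
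\]
In particular, \autoref{conj:oxley} fails over $\F$ for every sufficiently
large $k$, where $k$ is required to be even if $\F=\GF(2)$.
\end{theorem}

The case $\F=\mathbb Q$ gives real-representable, and therefore orientable,
counterexamples with arbitrarily long gaps. Over a finite field, a simpler
construction gives the best possible order of growth of $k_0$.

\begin{theorem}\label{thm:finite}
For each finite field $\F$ there is a constant $K$ such that the conclusion of
\autoref{thm:main} holds for $\F$ whenever $k\geq K(g+1)$. On the other hand,
if $k\geq4$ and $k\in\Sigma(M)$, then $\Sigma(M)$ contains an integer $i$
with $k/2\leq i<k$.
\end{theorem}

We do not obtain a linear bound in characteristic zero, and we do not know
whether one exists. The value of $k_0$ given by the proof of
\autoref{thm:main} is very large, and the least $k$ for which
\autoref{conj:oxley} fails is not determined here.

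The proof constructs a matroid in which exactly one circuit-cocircuit pair
meets in at least $k-g$ elements. The representation is block triangular,
which forces any such pair to agree, and to have a prescribed size, on almost
every block. The blocks are joined along a sparse expanding graph so that a
circuit which omits one element must omit many. A tournament with Sch\"utte's
property, whose existence is due to Erd\H{o}s~\cite{Erdos1963}, makes this
possible for circuits and cocircuits at the same time. The shape of the
matroid is suggested by Oxley's reduction~\cite{Oxley1984} to a minor of rank
$k-1$ on $2k-2$ elements. The probabilistic estimates are the standard ones
for sparse random graphs, expanders, and random linear codes.

\section{Construction and counting bounds}\label{sec:construction}

Fix a field $\F$ and an integer $g\geq0$, and put $h=10g+52$. We write $\one$
for an all-one vector and $\one_v$ for the unit vector at a coordinate $v$.

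Let $X$ and $Y$ be disjoint sets of size $k$, and let $E=X\cup Y\cup\{e,f\}$,
where $e$ and $f$ are two further elements. Let $A$ be an invertible
$X\times Y$ matrix, and let $\lambda\in\F^X$ have nonzero entries with sum
zero. Define $U\subseteq\F^E$ to consist of the vectors whose coordinates on
$e$, $Y$, $X$, and $f$ are, respectively,
\begin{equation}\label{eq:U}
 c,\qquad s,\qquad x=c\one+As,\qquad -\lambda\cdot x
 \qquad(c\in\F,\ s\in\F^Y).
\end{equation}
Then $U^\perp$ consists of the vectors whose coordinates on $f$, $Y$, $X$,
and $e$ are
\begin{equation}\label{eq:Uperp}
 c^*,\qquad t,\qquad d=c^*\lambda-A^{-T}t,\qquad -\one\cdot d
 \qquad(c^*\in\F,\ t\in\F^Y).
\end{equation}
Indeed, the two spaces are orthogonal because $\lambda\cdot\one=0$, and each
has dimension $k+1$. Let $M(A,\lambda)$ be the vector matroid of a matrix with
row space $U^\perp$. Its circuits and cocircuits are the minimal nonempty
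supports in $U$ and $U^\perp$, respectively. The only circuit disjoint from
$Y$ is $X\cup\{e\}$, and the only cocircuit disjoint from $Y$ is
$X\cup\{f\}$. In particular, $k\in\Sigma(M(A,\lambda))$.

Suppose that $X\cup Y$ is partitioned into \emph{nodes}
$\nu=X_\nu\cup Y_\nu$, with $X_\nu\subseteq X$, $Y_\nu\subseteq Y$, and
$|X_\nu|=|Y_\nu|$, and that each node has a \emph{level} in $\{1,2,3,4\}$. We
call $A$ \emph{triangular} if its submatrix on $X_{\nu'}\times Y_\nu$ is zero
unless $\nu'=\nu$ or $\nu'$ has higher level than $\nu$. Given a circuit $C$
and a cocircuit $C^*$, call a node $\nu$ \emph{regular} if
$C\cap\nu=C^*\cap\nu$ and this set has exactly $|X_\nu|$ elements.

\begin{lemma}\label{lem:count}
Let $A$ be triangular, and let $C$ and $C^*$ be a circuit and a cocircuit of
$M(A,\lambda)$ with $|C\cap C^*|\geq k-g$. Then $|C\sd C^*|\leq h$, at most $h$
nodes are irregular, and
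\begin{equation}\label{eq:balance}
 \sum_\nu\bigl||C\cap Y_\nu|-|X_\nu-C|\bigr|\leq h.
\end{equation}
The same inequality holds for $C^*$.
\end{lemma}

\begin{proof}
The matroid has rank and corank $k+1$, so $|C|,|C^*|\leq k+2$ and
$|C\sd C^*|\leq2g+4$. For a union $F$ of nodes, put
$\varepsilon(F)=|C\cap C^*\cap F|-|F|/2$. Call $F$ \emph{closed} if, for some
$i$, it contains every node of level above $i$ and no node of level below $i$.

Let $F$ be closed, and put $F'=(X\cup Y)-F$. The vectors \eqref{eq:U} with
$c=0$ and $s$ supported in $F$ are supported in $F\cup\{f\}$. They form a
space of dimension $|F|/2$. Hence $F$ has rank at most $|F|/2+1$, and
$|C\cap F|\leq|F|/2+2$. The columns of $A^{-T}$ indexed by $Y\cap F'$ are
supported in $F'$, so the same argument with \eqref{eq:Uperp} gives
$|C^*\cap F'|\leq|F'|/2+2$. Since $|F|+|F'|=2k$ and $C\cap C^*$ has at least
$k-g-2$ elements in $X\cup Y$, we obtain
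\[
 -g-4\leq\varepsilon(F)\leq2.
\]
A union of nodes of one level is the difference of two nested closed sets, so
its value of $\varepsilon$ is at most $g+6$ in absolute value. Treating
positive and negative values separately on each level gives
$\sum_\nu|\varepsilon(\nu)|\leq8(g+6)$.

An irregular node has $\varepsilon(\nu)\neq0$ or meets $C\sd C^*$. Also,
\[
 |C\cap Y_\nu|-|X_\nu-C|=\varepsilon(\nu)+|(C-C^*)\cap\nu|,
\]
and similarly for $C^*$. All assertions follow, because $8(g+6)+2g+4=h$.
\end{proof}

We next choose the matrix used on the large nodes. Put $\rho=3$ if $\F$ has
characteristic two, and $\rho=2$ otherwise. Let
\[
 V=(\mathbb Z/\rho\mathbb Z)^{9h+18},\qquad n=|V|.
\]
A vector in $\F^V$ is \emph{smooth} if it is constant on the cosets of some
subgroup of index at most $\rho^2$. When $\rho=2$, the matrix $H$ below may be
taken to be a Sylvester--Hadamard matrix.

\begin{lemma}\label{lem:block}
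There are an invertible $V\times V$ matrix $H$ and a list $\mathcal L$ of $3n$
smooth vectors with the following properties, where $H^*=H^{-T}$.
\begin{enumerate}
\item[(i)] Every column of $H$ and of $H^*$ is smooth.
\item[(ii)] Every $\ell\in\mathcal L$ has $\ell\cdot\one=0$ and takes the
value $1$ on at least $n/\rho^2$ points.
\item[(iii)] Let $x=c\one+Hs$ or $x=c\one+H^*s$. If the number of nonzero
entries of $s$ equals the number of zero entries of $x$, then $\ell\cdot x=0$
for some $\ell\in\mathcal L$.
\end{enumerate}
\end{lemma}

\begin{proof}
For each of the $(n-1)/(\rho-1)$ subgroups of index $\rho$, consider the
$(\rho-1)$-dimensional space of vectors that are constant on its cosets and
have sum zero. Cosets of two different such subgroups meet in $n/\rho^2$
points. Hence these spaces, together with the space of constant vectors, are
mutually orthogonal. The dot product is nondegenerate on each of them, since
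$\rho\neq0$ in $\F$. Their dimensions add up to $n$, so their direct sum is
$\F^V$. Choose a basis of each summand, and use these vectors as the columns
of $H$. The columns of $H^*$ form the dual basis and lie in the same summands.
This proves (i).

Place in $\mathcal L$ each of the $2(n-1)$ nonconstant columns of $H$ and
$H^*$, scaled to take the value $1$. For each $v\in V$, add a vector $\ell_v$
that equals $1$ and $-1$ on two cosets of a subgroup of index $\rho^2$, both
avoiding $v$, and equals zero elsewhere. Repeat two entries to reach length
$3n$. Then (ii) holds.

For (iii), suppose that $x=c\one+Hs$; the other case is symmetric. Of the
entries of $s$, there are $n-1$ that are the dot products of $x$ with the
nonconstant columns of $H^*$. If one of them vanishes, we are done. Otherwise
$x$ has at least $n-1$ zero entries. It is then supported on a single point
$v$, and $\ell_v\cdot x=0$.
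\end{proof}

Erd\H{o}s~\cite{Erdos1963} proved that, for every $j$, there is a tournament
in which each set of at most $j$ vertices is dominated by a vertex outside the
set. Take $j=2h+8$, let $[p]=\{1,\ldots,p\}$ be the vertex set, and let
$\Theta$ be the adjacency matrix. Then
\begin{equation}\label{eq:tournament}
 \text{for each $J\subseteq[p]$ with $|J|\leq2h+8$, some $\tau\notin J$ has
 $\Theta_{\tau\sigma}=1$ for all $\sigma\in J$.}
\end{equation}
Put $\Theta^*_{\sigma\tau}=1-\Theta_{\tau\sigma}$. The matrices $\Theta^*$ and
$\Theta$ agree off the diagonal, so $\Theta^*$ also satisfies
\eqref{eq:tournament}.

The nodes will be joined according to a \emph{layout}, which consists of the
following data.
\begin{itemize}
\item There are $L=h+1$ \emph{layers}, indexed modulo $L$, each with $N$
\emph{sites}.
\item There is a set of \emph{cells}. An \emph{ordinary} cell $j$ has two
\emph{legs}, the first $j1$ and the second $j2$, and an \emph{anchor}
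$(b,v)$, where $b$ is a site and $v\in V$. If $k$ is odd, there are also three
\emph{free} cells, each with one leg and no anchor.
\item Every cell has a \emph{type}, which is an entry of $\mathcal L$. We
write $\ell_r$ for the type of the cell containing the leg $r$.
\item Every leg $r$ has \emph{input sites} $\beta(r,\sigma)$ and \emph{output
sites} $\beta^*(r,\tau)$, for $\sigma,\tau\in[p]$. For a cell anchored in
layer $i$, all of these lie in layer $i+1$.
\end{itemize}
We require that $2nLN$ plus the number of legs equals $k$. Let $\Gamma$ be the
bipartite multigraph on the sites and cells that has one edge for each anchor,
each input, and each output.

\begin{lemma}\label{lem:layout}
If $k$ is sufficiently large in terms of $g$, then there is a layout with
$N\geq2h$ and the following properties.
\begin{enumerate}
\item[(i)] No subgraph of $\Gamma$ on at most eight vertices has more edges
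than vertices.
\item[(ii)] Let $\mathcal A$ be a nonempty set of pairs $(b,v)$ with $b$ in
layer $i$ and $v\in V$. Let $\mathcal B$ be a set of sites in layer $i+1$ with
\[
 |\mathcal B|\geq N/(6n)\quad\text{and}\quad
 N-|\mathcal B|\leq(2h+1)|\mathcal A|.
\]
Then more than $h$ cells of each type have their anchor in $\mathcal A$ and
all their input and output sites in $\mathcal B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mu$ be a large integer, chosen below independently of $k$. For every
possible anchor and every type, take $h+1$ groups of $\mu$ ordinary cells,
numbered $0,\ldots,h$. Add the free cells if $k$ is odd. Take $N$ as large as
possible without exceeding the total $k$. The remainder is even and bounded
independently of $k$, and we make it up with further ordinary cells having
arbitrary anchors and types. Choose all input and output sites independently
and uniformly from the prescribed layers, using layer $0$ for the free cells.

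For (ii), put $a=|\mathcal A|$, $w=2h+1$, and $\theta=1-(6n)^{-4p}$. Fix a
layer, a type, and a group number. There are at most $(3nN/a)^a$ choices for
$\mathcal A$. There are at most $(3nN/a)^{wa}$ choices for $\mathcal B$, since
an $N$-set has at most $u^{-wa}(1+u)^N$ subsets of size at most $wa$, where
$u=a/(nN)\leq1$. A given cell anchored in $\mathcal A$ has an input or output
site outside $\mathcal B$ with probability at most $\min\{\theta,4pwa/N\}$.
The probability that this happens to all $\mu a$ cells under consideration,
for some $\mathcal A$ of size $a$ and some $\mathcal B$, is therefore at most
\[
 \bigl((12npw)^{w+1}\theta^{\mu-w-1}\bigr)^a.
\]
Choose $\mu$ so that the sum of these bounds over all $a\geq1$, layers, types,
and group numbers is less than $1/2$. With probability greater than $1/2$,
each of the $h+1$ group numbers then supplies a cell as required in (ii).

For (i), note that $\Gamma$ has $O(N)$ vertices and that its anchor edges form
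a forest with components of bounded size. Consider a potential subgraph with
$m\leq8$ vertices and $m+1$ edges, of which $m'$ are anchor edges. There are
$O(N^{m-m'})$ such subgraphs, and each is present with probability at most
$N^{-(m+1-m')}$. Thus (i) fails with probability $O(1/N)$. Both properties
hold together when $k$ is large.
\end{proof}

Fix such a layout, with $k$ even if $\F=\GF(2)$. Each site $b$ gives two nodes
$P_b$ and $Q_b$, whose parts in $X$ and in $Y$ are indexed by $V$. Each leg
$r$ gives a node with one element in $X$ and one in $Y$; the corresponding
coordinates are written $x_r$ and $s_r$. The levels and the entries of
$\lambda$ are as follows.
\[
\begin{array}{c|ccccc}
 \text{node}&P_b&\text{first leg}&\text{free leg }r&\text{second leg}&Q_b\\\hline
 \text{level}&1&2&2&3&4\\
 \lambda&-1&1&\lambda_r&-1&1
\end{array}
\]
Here the values on the three free legs are nonzero and have sum zero, which is
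possible when $|\F|\geq3$. Thus $\lambda\cdot\one=0$.

We define $A$ by describing $\xi=As$. For an ordinary cell $j$ anchored at
$(b,v)$, and for a free leg $r$, put
\begin{equation}\label{eq:local}
 a_{j1}=\xi_{P_b}(v)+s_{j1},\qquad a_{j2}=a_{j1}+s_{j2},\qquad a_r=s_r.
\end{equation}
For every leg $r$, put
\begin{equation}\label{eq:io}
 z_{r\sigma}=\lambda_r^{-1}\,\ell_r\cdot\xi_{P_{\beta(r,\sigma)}},\qquad
 o_{r\tau}=a_r+\sum_{\sigma}\Theta_{\tau\sigma}z_{r\sigma}.
\end{equation}
The vector $\xi$ is given by
\begin{align}
 \xi_{P_b}&=Hs_{P_b},\label{eq:P}\\
 \xi_r&=a_r+\sum_\sigma z_{r\sigma},\label{eq:leg}\\
 \xi_{Q_b}&=Hs_{Q_b}+\sum_{(r,\tau):\,\beta^*(r,\tau)=b}o_{r\tau}\ell_r
   +\sum_{v\in V}\ \sum_{j\text{ anchored at }(b,v)}s_{j2}\one_v.\label{eq:Q}
\end{align}
The matrix $A$ is triangular, with diagonal blocks $H$ and $(1)$, so it is
invertible. We put $M=M(A,\lambda)$ until the end of \S\ref{sec:intersections}.

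The \emph{mirror} of this construction interchanges $P_b$ with $Q_b$, first
legs with second legs, $\beta$ with $\beta^*$, and $e$ with $f$. It also
replaces $\lambda,H,\Theta$ by $-\lambda,H^*,\Theta^*$. These changes preserve
the conclusions of \autoref{lem:block} and \autoref{lem:layout}, as well as
\eqref{eq:tournament}.

\begin{lemma}\label{lem:dual}
The matroid given by the mirror construction is $M^*$.
\end{lemma}

\begin{proof}
Let $s^*\in\F^Y$, and mark with a star the quantities computed from $s^*$ by
the mirror equations. Thus
$z^*_{r\tau}=-\lambda_r^{-1}\ell_r\cdot\xi^*_{Q_{\beta^*(r,\tau)}}$ and
$o^*_{r\sigma}=a_r^*+\sum_\tau\Theta^*_{\sigma\tau}z^*_{r\tau}$. Since
$\lambda$ is constant on each $X_\nu$, we may extend it to $Y$ by using the
same value on $Y_\nu$. We claim that
\begin{equation}\label{eq:pairing}
 \sum_{w\in X}\lambda_w\xi_w\xi^*_w=\sum_{y\in Y}\lambda_ys_ys^*_y.
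\end{equation}
Expand $\xi_{Q_b}$ by \eqref{eq:Q} and $\xi^*_{P_b}$ by its mirror equation.
The terms involving $H$ and $H^*$ give
$\sum_b(s_{Q_b}\cdot s^*_{Q_b}-s_{P_b}\cdot s^*_{P_b})$. A leg $r$, together
with its inputs and outputs, contributes
\[
 \lambda_r\Bigl(\xi_r\xi_r^*-\sum_\sigma z_{r\sigma}o^*_{r\sigma}
 -\sum_\tau z^*_{r\tau}o_{r\tau}\Bigr)=\lambda_ra_ra_r^*,
\]
because $\Theta_{\tau\sigma}+\Theta^*_{\sigma\tau}=1$. For a free leg this is
$\lambda_rs_rs_r^*$. For an ordinary cell $j$ anchored at $(b,v)$, we have
$a^*_{j2}=\xi^*_{Q_b}(v)+s^*_{j2}$ and $a^*_{j1}=a^*_{j2}+s^*_{j1}$. Its two
legs and its two anchor terms therefore contribute
\[
 a_{j1}a^*_{j1}-a_{j2}a^*_{j2}-s^*_{j1}\xi_{P_b}(v)+s_{j2}\xi^*_{Q_b}(v)
 =s_{j1}s^*_{j1}-s_{j2}s^*_{j2}.
\]
This proves \eqref{eq:pairing}.

Put $t_y=-\lambda_ys^*_y$. Since \eqref{eq:pairing} holds for every $s$, the
vector $(\lambda_w\xi^*_w)_{w\in X}$ equals $-A^{-T}t$. Hence
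$d_w=\lambda_w(c^*+\xi^*_w)$ in \eqref{eq:Uperp}. It follows that $U^\perp$
is obtained from the space \eqref{eq:U} of the mirror construction by
multiplying coordinates by nonzero scalars.
\end{proof}

\section{Circuit-cocircuit intersections}\label{sec:intersections}

Let $C$ and $C^*$ be a circuit and a cocircuit of $M$ with
$|C\cap C^*|\geq k-g$. Choose a vector \eqref{eq:U} with support $C$, so that
$x=c\one+\xi$. Put
\[
 S=C\cap Y,\qquad Z=X-C.
\]
Our aim is to prove that $S$ is empty. By \autoref{lem:dual}, every statement
proved for $C$ has a mirror statement for $C^*$. We repeatedly use the fact
that a leg $r$ with $x_r=s_r$ is irregular, since $C$ contains both or neither
of its elements.

\begin{lemma}\label{lem:ends}
For every site $b$, we have $X_{P_b}\subseteq C$ and $X_{Q_b}\subseteq C^*$.
\end{lemma}

\begin{proof}
Suppose that the nodes $P_b$ contain $\zeta\geq1$ elements of $Z$ in total.
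Choose a layer $i$ for which the set
\[
 \mathcal A=\{(b,v):b\text{ is in layer }i,\ x_{P_b}(v)=0\}
\]
has at least $\zeta/L$ members. At least $N-h\geq N/2$ sites $b$ in layer
$i+1$ have $P_b$ regular. For each of them, \autoref{lem:block}(iii) gives an
entry $\ell$ of $\mathcal L$ with $\ell\cdot x_{P_b}=0$. Hence there is one
$\ell$ for which the set $\mathcal B$ of sites $b$ in layer $i+1$ with
$\ell\cdot x_{P_b}=0$ has at least $N/(6n)$ members.

Since $\ell\cdot\one=0$, every other site $b$ in that layer has
$s_{P_b}\neq0$. By \eqref{eq:balance}, there are at most
$\zeta+h\leq(2h+1)|\mathcal A|$ such sites. Now \autoref{lem:layout}(ii) gives
more than $h$ cells $j$ of type $\ell$ with anchor in $\mathcal A$ and all
input sites in $\mathcal B$. For each of them, every $z_{j1,\sigma}$ vanishes
and $a_{j1}=-c+s_{j1}$. Thus $x_{j1}=s_{j1}$, contrary to the bound on
irregular nodes in \autoref{lem:count}. This proves the first assertion, and
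the second is its mirror.
\end{proof}

It follows that if $\nu$ is a regular node of the form $P_b$ or $Q_b$, then
$C\cap\nu=C^*\cap\nu=X_\nu$, and so $s_\nu=0$. Some $P_b$ is regular, and
therefore $c\neq0$. Moreover, the elements of $Z$ in the nodes $Q_b$ lie in
$C^*-C$, so
\begin{equation}\label{eq:few}
 \text{the nodes $Q_b$ contain at most $h$ elements of $Z$ in total.}
\end{equation}

Call a site $b$ \emph{exceptional} if $P_b$ or $Q_b$ is irregular, and call a
cell \emph{exceptional} if it is free or has an irregular leg. At most $h+3$
vertices of $\Gamma$ are exceptional. A cell is \emph{calm} if neither it nor
any of its neighbours is exceptional.

\begin{lemma}\label{lem:calm}
If $r$ is a leg of a calm cell, then $s_r=0$ and $o_{r\tau}=0$ for all $\tau$.
\end{lemma}

\begin{proof}
Let $j$ be the cell. We have $\xi_{P_b}=0$ at each neighbour $b$ of $j$, so
\[
 x_{j1}=c+s_{j1},\qquad x_{j2}=x_{j1}+s_{j2}.
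\]
If $s_{j1}\neq0$, then $x_{j1}=0$ because $j1$ is regular. This gives
$x_{j2}=s_{j2}$, although $j2$ is regular. Hence $s_{j1}=0$. The mirror
argument shows that $C^*$ avoids $Y_{j2}$, and regularity of $j2$ gives
$s_{j2}=0$. The outputs now vanish by \eqref{eq:local} and \eqref{eq:io}.
\end{proof}

Let $u$ be a vertex of $\Gamma$. An edge incident with $u$ is \emph{risky at
$u$} if it is parallel to another edge, or if its other end is within distance
two, in $\Gamma-u$, of an exceptional vertex other than $u$.

\begin{lemma}\label{lem:risky}
At most $2h+8$ edges are risky at any vertex $u$.
\end{lemma}

\begin{proof}
If three edges at $u$ each had a parallel edge, then $\Gamma$ would contain a
triple edge or two double edges at $u$. Both are excluded by
\autoref{lem:layout}(i). Suppose next that three edges at $u$ end within
distance two of the same vertex $\kappa$ in $\Gamma-u$. Together with shortest
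paths to $\kappa$, they form a subgraph on at most eight vertices with more
edges than vertices, which is also excluded. The number of risky edges is thus
at most $2+2(h+3)$.
\end{proof}

The next lemma is the purpose of the tournament. It finds an output that
copies the value $x_r$ to many coordinates of a node $Q_b$.

\begin{lemma}\label{lem:legs}
Every leg $r$ has $x_r\neq0$.
\end{lemma}

\begin{proof}
Let $j$ be the cell containing $r$. Let $J$ be the set of $\sigma\in[p]$ for
which the input edge $(r,\sigma)$ or the output edge $(r,\sigma)$ is risky at
$j$. By \autoref{lem:risky} and \eqref{eq:tournament}, some $\tau\notin J$ has
$\Theta_{\tau\sigma}=1$ for all $\sigma\in J$. If $\sigma\notin J$, then
$\beta(r,\sigma)$ is not exceptional, so $z_{r\sigma}=0$. Comparing
\eqref{eq:io} with \eqref{eq:leg} gives
\[
 o_{r\tau}=\xi_r=x_r-c.
\]
Put $b=\beta^*(r,\tau)$. The output edge $(r,\tau)$ is not risky at $j$. Hence
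it is the only edge between $j$ and $b$, the site $b$ is not exceptional, and
all other neighbours of $b$ are calm. By \autoref{lem:calm}, equation
\eqref{eq:Q} reduces to
\[
 x_{Q_b}=c\one+(x_r-c)\ell_r.
\]
If $x_r=0$, this vector vanishes at the $n/\rho^2>h$ or more points where
$\ell_r$ equals $1$. That contradicts \eqref{eq:few}.
\end{proof}

By \autoref{lem:ends} and \autoref{lem:legs}, the set $Z$ lies in the nodes
$Q_b$. Thus $|Z|\leq h$ by \eqref{eq:few}, and $|S|\leq2h$ by
\eqref{eq:balance}. Moreover, every leg $r$ with $s_r\neq0$ is irregular. Let
$S_2$ be the set of elements of $S$ in second legs, so that $|S_2|\leq h$.
Call an ordinary cell $j$ \emph{active} if $s_{j2}\neq0$.

\begin{lemma}\label{lem:anchors}
If $x_{Q_b}(v)=0$, then $(b,v)$ is the anchor of an active cell. In
particular, $|Z|\leq|S_2|$.
\end{lemma}

\begin{proof}
Consider an output edge $(r,\tau)$ at $b$ with $o_{r\tau}\neq0$, and let $j$
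be its cell. If $j$ is not exceptional, then $s$ vanishes on its legs. In that
case, \eqref{eq:local} and \eqref{eq:io} show that $j$ has its anchor or an
input at an exceptional site $\kappa$. The output edge is therefore risky at
$b$ in every case; when $\kappa=b$, this is because it has a parallel edge. By
\autoref{lem:risky}, at most $2h+8$ outputs at $b$ are nonzero.

The vector $s_{Q_b}$ has at most $2h$ nonzero entries. By \eqref{eq:Q}, away
from the at most $h$ anchors of active cells, $x_{Q_b}$ agrees with a linear
combination of $\one$ and at most $4h+8$ smooth vectors. Such a combination is
constant on the cosets of a subgroup of index at most $\rho^{8h+16}$, and each
coset has at least $\rho^{h+2}>2h$ points. A zero of $x_{Q_b}$ away from those
anchors would thus give more than $h$ zeros, contrary to \eqref{eq:few}.
\end{proof}

Up to this point, the minimality of $C$ has been used only through
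\autoref{lem:count}. A dimension count now finishes the argument.

\begin{proposition}\label{prop:unique}
We have $C=X\cup\{e\}$ and $C^*=X\cup\{f\}$.
\end{proposition}

\begin{proof}
The $f$-coordinate in \eqref{eq:U} is $-\lambda\cdot As$, a linear form in $s$
alone. Its coefficient at $s_{j2}$ is zero for every ordinary cell $j$.
Indeed, the corresponding column of $A$ is the sum of the unit vector at the
leg $j2$, where $\lambda=-1$, a unit vector in a node $Q_b$, where
$\lambda=1$, and vectors of sum zero in nodes of the latter kind.

Since $C$ is a circuit, the vectors of $U$ supported in $C$ form a space of
dimension one. As $e\in C$, this space is described by $|S|+1$ unknowns, namely
the coordinates on $S\cup\{e\}$, subject to one equation for each element of
$Z$. If $f\notin C$, there is one further equation, and it involves only the
coordinates on $S-S_2$. Since $|Z|\leq|S_2|$, it follows that $|S-S_2|\leq1$.
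The further equation, if present, then involves at most one unknown and has a
solution in which that unknown is nonzero. It is therefore trivial, and we
obtain
\[
 |S|\leq|Z|\leq|S_2|.
\]
Thus $S=S_2$. By \autoref{lem:anchors}, the active cells have distinct
anchors, and $x_{Q_b}(v)=0$ at each of these anchors $(b,v)$.

Suppose that $S$ is nonempty. There are at most $h<L$ active cells. We may
therefore choose an active cell $j$, anchored at $(b,v)$ in layer $i$, such
that no active cell is anchored in layer $i-1$. Since $S=S_2$, all
$z_{r\sigma}$ vanish, and only active cells have nonzero outputs. In
particular, every output at $b$ is zero. Equations \eqref{eq:Q} and
\eqref{eq:leg} give
\[
 0=x_{Q_b}(v)=c+s_{j2}=x_{j2},
\]
contrary to \autoref{lem:legs}. Hence $S$ is empty and $C=X\cup\{e\}$. The
mirror statement is $C^*=X\cup\{f\}$.
\end{proof}

\begin{proof}[Proof of \autoref{thm:main}]
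Let $k_1>g$ be large enough for \autoref{lem:layout} with both $\rho=2$ and
$\rho=3$. For each $m\geq k_1$, with $m$ even if $\F=\GF(2)$,
\autoref{prop:unique} gives an $\F$-representable matroid $M_m$ such that
\begin{equation}\label{eq:isolated}
 \{i\in\Sigma(M_m):i\geq m-g\}=\{m\}.
\end{equation}
Put $k_0=k_1+g$, and let $k$ and $G$ be as in the theorem. The direct sum of
the matroids $M_m$ with $m\in G$ is $\F$-representable. Its nonzero
intersection sizes are those of the summands. Since $m-g\leq k-g\leq m$ for
each $m\in G$, the sizes that are at least $k-g$ form exactly the set $G$. The
last assertion is the case $g=2$ and $G=\{k\}$.
\end{proof}

\section{A linear bound over finite fields}

Let $\F$ have $q$ elements, and retain $h=10g+52$. Over $\F$, a random vector
takes each value on about a $1/q$ fraction of its coordinates. This allows two
random matrices to replace the layout, the tournament, and the smooth vectors.

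Put $n=\lfloor k/(50q^2)\rfloor$, with $k$ even if $q=2$. We use one node $P$
and one node $Q$, each with $n$ elements in $X$, and a set $W$ of $k-2n$ legs.
The legs are grouped into ordinary cells, together with three free cells if
$k$ is odd. The levels and the vector $\lambda$ are as in
\S\ref{sec:construction}.

\begin{lemma}\label{lem:random}
If $k/h$ is sufficiently large in terms of $q$, then there are an invertible
$n\times n$ matrix $B$ and an $n\times W$ matrix $R$ such that the following
hold for every $\alpha\in\F$.
\begin{enumerate}
\item[(i)] For every nonzero $u\in\F^n$, the vector $R^Tu$ equals $\alpha$ on
more than $h$ first legs and on more than $h$ second legs.
\item[(ii)] For every nonzero vector $u$ with at most $4h$ nonzero entries,
the vector $[\,B\ R\,]u$ has more than $h$ entries equal to $\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose all entries independently and uniformly. Then $B$ is invertible with
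probability greater than $1/4$. For fixed $u\neq0$, the vectors in (i) and
(ii) are uniformly distributed. By Chernoff's inequality, the probability that
at most $m/(2q)$ of $m$ independent uniform entries equal $\alpha$ is at most
$\exp(-m/(8q))$. For large $k/h$, there are at least $k/3$ ordinary cells and
$h\leq n/(2q)$. The probabilities that (i) and (ii) fail are then at most
\[
 2q^{n+1}\exp\Bigl(-\frac{k}{24q}\Bigr)
 \quad\text{and}\quad
 q\Bigl(\frac{3kq}{4h}\Bigr)^{4h}\exp\Bigl(-\frac{n}{8q}\Bigr),
\]
respectively. Both tend to zero as $k/h$ tends to infinity.
\end{proof}

\begin{proof}[Proof of \autoref{thm:finite}]
Take $B$ and $R$ from \autoref{lem:random}. Define the $W\times W$ matrix $T$
by $(Ts)_{j2}=s_{j1}+s_{j2}$ on second legs and $(Ts)_r=s_r$ on all other
legs. Define an invertible triangular matrix $A$ by the following equations
for $\xi=As$:
\[
 \xi_P=B^{-T}s_P,\qquad \xi_W=R^T\xi_P+Ts_W,\qquad \xi_Q=Rs_W+Bs_Q.
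\]
In \eqref{eq:Uperp}, the vector $\delta=d-c^*\lambda$ satisfies
$A^T\delta=-t$, that is,
\[
 B^T\delta_Q=-t_Q,\qquad T^T\delta_W=-t_W-R^T\delta_Q,\qquad
 \delta_P=-Bt_P-R\delta_W.
\]
Let $C$ and $C^*$ be a circuit and a cocircuit of $M(A,\lambda)$ with
$|C\cap C^*|\geq k-g$, given by vectors \eqref{eq:U} and \eqref{eq:Uperp}. For
every ordinary cell $j$,
\[
 x_{j1}=c+(R^T\xi_P)_{j1}+s_{j1},\qquad
 d_{j2}=-c^*-(R^T\delta_Q)_{j2}-t_{j2}.
\]
If $\xi_P\neq0$, then \autoref{lem:random}(i) gives more than $h$ first legs
with $x_{j1}=s_{j1}$, contrary to \autoref{lem:count}. Hence $\xi_P=0$. The
same contradiction arises if $c=0$, so $c\neq0$. The second equation similarly
gives $\delta_Q=0$ and $c^*\neq0$. Consequently,
\[
 s_P=0,\qquad X_P\subseteq C,\qquad t_Q=0,\qquad X_Q\subseteq C^*.
\]

We now have $x_{j2}=x_{j1}+s_{j2}$ and $d_{j1}=-d_{j2}-t_{j1}$. As in
\autoref{lem:calm}, both $s$ and $t$ vanish on every cell with two regular
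legs. Thus $s_W$ and $\delta_W$ each have at most $2h+3$ nonzero entries. The
supports of $s_Q$ and $t_P$ lie in $C\sd C^*$, as do the zero coordinates of
\[
 x_Q=c\one+Bs_Q+Rs_W\quad\text{and}\quad d_P=-c^*\one-Bt_P-R\delta_W.
\]
Since $|C\sd C^*|\leq h$ and $3h+3\leq4h$, \autoref{lem:random}(ii) shows that
$s_Q$, $s_W$, $t_P$, and $\delta_W$ are all zero. Hence $s=t=0$ and
$C\cap C^*=X$. This establishes \eqref{eq:isolated} for every $m$ exceeding a
constant multiple of $h$, with $m$ even if $q=2$. Since $h\leq52(g+1)$, the
direct sum used for \autoref{thm:main} proves the first assertion.

For the second assertion, let $X$ be a circuit-cocircuit intersection of size
$k\geq4$ in an arbitrary matroid $M$. Oxley~\cite{Oxley1984} proved that $M$
has a minor $M'$ of rank and corank $k-1$ in which $X$ is both a circuit and a
cocircuit, and that $\Sigma(M')\subseteq\Sigma(M)$. The hyperplane $E(M')-X$
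has $k-2$ elements and is therefore independent. Choose an element $y$ in it.
As $X$ spans $M'$, there is a circuit $C_1$ with
$y\in C_1\subseteq X\cup\{y\}$, and $C_1$ contains some $w\in X$. Let $C_2$ be
the fundamental circuit of $y$ with respect to the basis $X-\{w\}$.
Eliminating $y$ from $C_1$ and $C_2$ gives $X\subseteq C_1\cup C_2$, while
neither circuit contains $X$. One of them therefore meets the cocircuit $X$ in
at least $k/2$ and fewer than $k$ elements.
\end{proof}

\end{document}
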